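\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\KL}{D_{\mathrm{KL}}}

\title[Glauber dynamics, local occupancy, and forbidden subgraphs]{Large independent sets via Glauber dynamics: local occupancy suffices, and the threshold for forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davies and Tan showed that Glauber dynamics reaches the independent set size promised by local occupancy in polynomial time, provided that short sequences of single-site updates certify the occupancy inequality. We show that local occupancy alone is enough.

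We then determine the order of what Glauber dynamics guarantees, from an arbitrary start, on \(F\)-free graphs of maximum degree \(\Delta\). If \(\chi(F)\le3\), it finds independent sets of size \((1-o(1))n\log\Delta/\Delta\) in polynomial time. If \(\chi(F)\ge4\), the guarantee is \(\Theta_F(n\log\Delta/(\Delta\log\log\Delta))\), and doing better can take exponential time at every fugacity.

We also study the role of the clique size in the existential bounds. We disprove the uniform Alon--Krivelevich--Sudakov conjecture, and we prove that \(K_r\)-free graphs of average degree \(d\) have independent sets of size \(\Omega(n\log d/(d\log(r\log d)))\). This is sharp when \(r\) is at least a fixed positive power of \(\log d\).
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Local occupancy turns an inequality about subgraphs of neighborhoods into a lower bound on the expected size of a hard-core independent set~\cite{DJPR18,DKPS20}. It is applied at fugacities where Glauber dynamics can mix exponentially slowly, so it does not come with an algorithm. Liu, Mohanty, Raghavendra, Rajaraman and Wu~\cite{LMR24} showed that on triangle-free graphs the dynamics finds large independent sets anyway. Davies and Tan~\cite{DT26} asked when this happens in general. Under local occupancy alone, they obtained the equilibrium guarantee from a block dynamics whose steps may take time \(2^{O(\Delta)}\). For ordinary Glauber dynamics they required a further certificate, given by a fixed short sequence of updates in each neighborhood. They constructed certificates for a class that includes the \(K_{1,t,t}\)-free graphs, and raised the problem of treating \(K_{t,t,t}\)-free graphs.

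We prove that the certificate is never needed. The reason is that the hard-core model on a subgraph with polynomially bounded partition function equilibrates in polynomial time. We partition the state space into cells, each of which is such a model on part of a neighborhood. The dynamics need not move between cells, because local occupancy can be applied inside each one.

The same partition handles \(K_{t,t,t}\)-free graphs, although local occupancy is too weak for them (Remark~\ref{rem:beyond}). Given the recent resolution of the Ajtai--Erd\H{o}s--Koml\'os--Szemer\'edi conjecture~\cite{OAI26a}, one might hope that Glauber dynamics reaches order \(n\log\Delta/\Delta\) whenever a fixed graph \(F\) is forbidden. We show that this fails for every \(F\) with \(\chi(F)\ge4\), and we find the correct order.

\subsection{Notation and main results}

Let \(G=(V,E)\) have \(n\) vertices and maximum degree at most \(\Delta\ge1\), and write \(L=\log\Delta\). Logarithms are natural, and \(F\)-free means having no subgraph isomorphic to \(F\). The hard-core measure \(\pi\) at fugacity \(\lambda>0\) gives each independent set \(I\in\cI(G)\) probability proportional to \(\lambda^{|I|}\). For \(A\subseteq V\) we write
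\[
Z_A=Z_A(\lambda)=\sum_{I\in\cI(G[A])}\lambda^{|I|},\qquad
E_A=E_A(\lambda)=\frac{\lambda Z_A'(\lambda)}{Z_A(\lambda)},\qquad
p=\frac\lambda{1+\lambda}.
\]
As in~\cite{DKPS20,DT26}, \(G\) has \emph{local occupancy} with positive parameters \((\lambda,\beta,\gamma)\) if
\begin{equation}\label{eq:lo}
\beta p/Z_A+\gamma E_A\ge1\qquad\text{for all }u\in V\text{ and }A\subseteq N(u).
\end{equation}
With \(\Gamma=\beta+\gamma\Delta\), this implies \(\E_\pi|I|\ge n/\Gamma\).

The update \(P_v\) resamples the vertex \(v\): it becomes occupied with probability \(p\) if no neighbor is occupied, and is otherwise left unoccupied. A step of \emph{Glauber dynamics} applies \(P_v\) at a uniformly random \(v\). Let \(I_i\) be the state after \(i\) steps, and let \(\tau\) be an independent uniform element of \(\{0,\dots,T-1\}\). Put
\[
H_\lambda=n\log\frac{1+\lambda}{\min\{1,\lambda\}}.
\]
Every independent set has \(\pi(I)\ge e^{-H_\lambda}\), so \(\KL(\nu\Vert\pi)\le H_\lambda\) for every distribution \(\nu\).

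\begin{theorem}[Local occupancy suffices]\label{thm:transfer}
Suppose \(G\) has local occupancy with parameters \((\lambda,\beta,\gamma)\), and let \(0<\epsilon<1\). If
\[
T\ge72(1+\lambda)^6\Gamma^4\Delta^4H_\lambda/\epsilon^4,
\]
then from any initial distribution Glauber dynamics satisfies \(\E|I_\tau|\ge(1-\epsilon)n/\Gamma\).
\end{theorem}

The guarantee is only of interest when \(\Gamma\le\Delta+1\), so for \(\Delta^{-1}\le\lambda\le1\) it takes \(n\,\mathrm{poly}(\Delta/\epsilon)\) steps. Thus Glauber dynamics attains every local occupancy bound in this range in polynomial time. With the parameters of~\cite[Thm.~3]{DT26} we recover the main application of that paper, with a larger polynomial. All our bounds on \(\E|I_\tau|\) can be turned into high-probability guarantees by repeating the run and keeping the best set seen.

\begin{theorem}[Three-colorable forbidden subgraphs]\label{thm:ttt}
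There is an absolute constant \(C\) such that the following holds for all sufficiently large \(\Delta\) and all \(t\ge1\). Let \(G\) be \(K_{t,t,t}\)-free, let \(\lambda=L^{-3t}\), and let \(T\ge2\Delta^6H_\lambda\). From any initial distribution, Glauber dynamics satisfies
\[
\E|I_\tau|\ge\left(1-\frac{Ct^2\log\log\Delta}{\log\Delta}\right)\frac{n\log\Delta}{\Delta}.
\]
\end{theorem}

This covers \(F\)-free graphs for every fixed \(F\) with \(\chi(F)\le3\), and gives leading constant one for all \(t=o(\sqrt{L/\log L})\). Starting from \(\pi\) shows that the bound also holds at equilibrium. For \(\lambda\le1\), random regular graphs show that the constant one cannot be improved~\cite{DJPR18}.

\begin{theorem}[All other forbidden subgraphs]\label{thm:four}
Fix a graph \(F\) with \(\chi(F)=r\ge4\). There is a constant \(C_F\) such that the following hold for all sufficiently large \(\Delta\).
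\begin{enumerate}[label=\upshape(\alph*)]
\item If \(G\) is \(F\)-free, \(\lambda=\Delta^{-1/2}\) and \(T\ge n\Delta^9\), then from any initial distribution
\[
\E|I_\tau|\ge\frac1{6r}\cdot\frac{n\log\Delta}{\Delta\log\log\Delta}.
\]
\item For every \(\lambda>0\) there are arbitrarily large \(F\)-free graphs of maximum degree at most \(\Delta\), each with an initial state from which, with probability at least \(1-\exp(-n/\Delta^4)\),
\[
|I_i|\le C_F\frac{n\log\Delta}{\Delta\log\log\Delta}\qquad\text{for all }i\le\exp(n/\Delta^4).
\]
\end{enumerate}
For \(r\ge5\) one can take \(C_F=C/r\) with \(C\) an absolute constant.
\end{theorem}

So for \(\chi(F)\ge5\) the two bounds agree up to an absolute factor. Part (b) uses a worst-case initial state, as do the positive results here and in~\cite{DT26}. We do not know whether the empty initial state does better.

Our last two results concern which independent sets exist at all. Let \(c_F\) be the least constant such that \(F\)-free graphs satisfy \(\chi(G)\le(c_F+o(1))\Delta/\log\Delta\).

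\begin{theorem}[No uniform constant]\label{thm:blocks}
For integers \(2\le s\le\sqrt\Delta\) and \(g\ge3\), there is a graph \(G\) of maximum degree at most \(\Delta\) in which every subgraph on at most \(g\) vertices is \(s\)-colorable, and
\[
\alpha(G)\le(2+o(1))\left\lceil\frac{2\log(e\Delta)}{\log s}\right\rceil\frac n\Delta .
\]
The \(o(1)\) term tends to zero as \(\Delta\to\infty\), uniformly in \(s\) and \(g\). In particular, \(c_F\ge\frac14\log(\chi(F)-1)\) whenever \(\chi(F)\ge3\).
\end{theorem}

\begin{theorem}[Logarithmic dependence on the clique size]\label{thm:logr}
Let \(d\) be sufficiently large and let \(3\le r\le d\). Every \(K_r\)-free graph \(G\) of average degree at most \(d\) satisfies
\[
\alpha(G)\ge E_V(1)\ge\frac{n\log d}{200\,d\log(r\log d)}.
\]
\end{theorem}

By Theorem~\ref{thm:blocks}, this is sharp up to a factor depending on \(\epsilon\) for \((\log d)^\epsilon\le r\le\sqrt d\). We expect that \(\log(r\log d)\) can be replaced by \(\log r\), but we have not proved this.

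\subsection{Prior work and motivation}

Dhawan, Janzer and Methuku~\cite{DJM25} used a nibble to find independent sets of size \((1-o(1))n\log d/d\) in \(K_{t,t,t}\)-free graphs of average degree \(d\). Deng, Tang and Yang~\cite{DTY26} recently proved the corresponding coloring bound. The new content of Theorem~\ref{thm:ttt} is that unmodified Glauber dynamics reaches this size, under a maximum degree condition. Like~\cite{DJM25}, we exploit a global scarcity of dense neighborhoods.

For \(K_r\)-free graphs, Shearer~\cite{She95} proved \(\alpha(G)=\Omega(n\log d/(rd\log\log d))\). Bansal, Gupta and Guruganesh~\cite{BGG15} proved \(\alpha(G)=\Omega((n/d)\sqrt{\log d/\log r})\), which is better for large \(r\). OpenAI~\cite{OAI26a} removed the \(\log\log d\) for fixed \(r\). Kang (see~\cite{DDMNS26}) refined this to \(\Omega(n\log d/(rd))\), and Davies, Dhawan, Methuku, Nguyen and Seo~\cite{DDMNS26} gave a local version and, for fixed \(r\), a deterministic polynomial-time algorithm. Theorem~\ref{thm:four} shows that Glauber dynamics achieves Shearer's bound and cannot match these algorithms. Theorem~\ref{thm:logr} improves on all of these existential bounds when \(r/\log\log d\to\infty\) and \(\log r=o(\log d/\max\{1,(\log\log d/\log r)^2\})\). For example, at \(r=\log d\) it gives \((n/d)\log d/\log\log d\) in place of \((n/d)\sqrt{\log d/\log\log d}\).

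Alon, Krivelevich and Sudakov~\cite{AKS99} conjectured that \(c_F\) is finite, and a proof has been announced by OpenAI~\cite{OAI26b}. Anderson, Bernshteyn and Dhawan~\cite[Conj.~1.7]{ABD25} conjectured that \(c_F\) is bounded by a universal constant. Theorem~\ref{thm:blocks} disproves this. Its graphs have \((s-1)\)-colorable neighborhoods, so it also shows that the logarithmic dependence on \(s\) in Alon's bound for such graphs~\cite{Alo96} is necessary as \(\Delta\to\infty\).

The entropy argument in Lemma~\ref{lem:defect} is from~\cite{LMR24}, in the discrete form used in~\cite{DT26}. Theorem~\ref{thm:four}(a) combines Theorem~\ref{thm:transfer} with the counting method of Shearer and Alon~\cite{She95,Alo96}. Theorem~\ref{thm:four}(b) uses a bottleneck; see~\cite{CMRW23} for other lower bounds on Markov chains as optimizers. The proof of Theorem~\ref{thm:logr} uses a variant of the entropy potential of Davies~\cite{Dav26} and OpenAI~\cite{OAI26a}, together with an interpolation in the spirit of~\cite{BGT13}.

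\subsection{Organization}

Section~\ref{sec:cells} constructs the cells. Sections~\ref{sec:transfer}, \ref{sec:ttt} and~\ref{sec:four} prove Theorems~\ref{thm:transfer}, \ref{thm:ttt} and~\ref{thm:four}. Appendix~\ref{app:clique} proves Theorems~\ref{thm:blocks} and~\ref{thm:logr}.

\section{Local stationarity and cells}\label{sec:cells}

For \(I\in\cI(G)\), let \(U(I)\) be the set of vertices \(v\notin I\) for which \(I+v\) is independent, and let \(Y_u=|I\cap N(u)|\). Given a distribution \(\nu\) on \(\cI(G)\), we measure the failure of detailed balance by
\[
\delta_v=\sum_{I:\,v\in U(I)}|\nu(I+v)-\lambda\nu(I)|,\qquad
\delta_{N(u)}=\sum_{v\in N(u)}\delta_v,\qquad
\bar\delta=\frac1n\sum_v\delta_v .
\]
Until the end of Section~\ref{sec:ttt}, \(\Pr\) and \(\E\) refer to \(I\sim\nu\). The event \(Y_v=0\) is the disjoint union of \(v\in I\) and \(v\in U(I)\), so
\begin{equation}\label{eq:balance}
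\lambda\Pr(v\in U(I))\le\Pr(v\in I)+\delta_v,\qquad
p\,\Pr(Y_v=0)\le\Pr(v\in I)+\delta_v .
\end{equation}
When averaging over \(u\) we use \(\frac1n\sum_u\delta_{N(u)}\le\Delta\bar\delta\) and \(\sum_uY_u\le\Delta|I|\).

\begin{lemma}\label{lem:defect}
From any initial distribution, the law of \(I_\tau\) satisfies \(\bar\delta\le(1+\lambda)\sqrt{H_\lambda/(2T)}\).
\end{lemma}

\begin{proof}
Let \(\nu_i\) be the law of \(I_i\) and put \(a_{i,v}=\tv(\nu_i,\nu_iP_v)\). Considering the pairs \(\{I,I+v\}\) gives \(a_{i,v}=\delta_v(\nu_i)/(1+\lambda)\). By the chain rule and Pinsker's inequality,
\[
\KL(\nu_i\Vert\pi)-\KL(\nu_iP_v\Vert\pi)=\KL(\nu_i\Vert\nu_iP_v)\ge2a_{i,v}^2 .
\]
By convexity, step \(i\) lowers the relative entropy by at least \(\frac2n\sum_va_{i,v}^2\). Hence \(\frac1{nT}\sum_{i<T}\sum_va_{i,v}^2\le H_\lambda/(2T)\). Now use Cauchy--Schwarz and the convexity of \(\delta_v\) in \(\nu\).
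\end{proof}

\subsection{Cells}

Fix a linear order on \(V\), a vertex \(u\), and a threshold \(M\ge1\). For \(J\in\cI(G)\), let \(B_u(J)\) consist of the vertices of \(U(J)\cap N(u)\) that come after every vertex of \(J\cap N(u)\). Make \(\cI(G)\) into a rooted forest in which the children of \(J\) are the sets \(J+v\) with \(v\in B_u(J)\). The roots are the sets disjoint from \(N(u)\).

Call \(J\) \emph{heavy} if \(Z_{B_u(J)}>M\). Let \(A_J\) be the longest final segment of \(B_u(J)\) with \(Z_{A_J}\le M\). If \(J\) is not heavy, then \(A_J=B_u(J)\). If \(J\) is heavy, then \(Z_{A_J}>M/(1+\lambda)\), since adding one vertex multiplies a partition function by at most \(1+\lambda\).

Cut the forest edge from \(J\) to \(J+v\) whenever \(v\notin A_J\). The resulting components are the \emph{cells}, and \(\cJ\) denotes the set of their top elements. If \(v\in A_J\), then \(J+v\) and all its descendants \(J'\) have \(B_u(J')\subseteq A_J\). None of these sets is heavy, so no edge below \(J+v\) is cut. This has three consequences:
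\begin{itemize}
\item the cell with top \(J\) is \(\{J\cup S:S\in\cI(G[A_J])\}\);
\item every heavy set belongs to \(\cJ\);
\item every member of \(\cJ\) is a root or a child of a heavy set.
\end{itemize}
For \(J\in\cJ\) put \(m_J=\nu(J)Z_{A_J}\). Under exact detailed balance, this would be the probability of the cell.

\begin{lemma}\label{lem:cells}
For every \(\nu\), \(u\) and \(M\ge1\):
\begin{enumerate}[label=\upshape(\roman*)]
\item \(\bigl|\sum_{J\in\cJ}m_J-1\bigr|\le M\delta_{N(u)}\), and \(\E Y_u\ge\sum_{J\in\cJ}m_JE_{A_J}-\Delta M\delta_{N(u)}\);
\item \(\Pr(I\text{ is heavy})\le(1+\lambda)(1/M+\delta_{N(u)})\);
\item \(\sum_{J\in\cJ}\nu(J)\le\Pr(Y_u=0)+\delta_{N(u)}+\lambda\sum_{J\text{ heavy}}|B_u(J)|\,\nu(J)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Define a measure \(\tilde\nu\) on the cell with top \(J\) by \(\tilde\nu(J\cup S)=\lambda^{|S|}\nu(J)\). If \(S_i\) consists of the first \(i\) vertices of \(S\), then
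\[
|\nu(J\cup S)-\tilde\nu(J\cup S)|\le\sum_{i=1}^{|S|}\lambda^{|S|-i}\,|\nu(J\cup S_i)-\lambda\nu(J\cup S_{i-1})| .
\]
Sum over \(S\) and \(J\). Each uncut forest edge corresponds to a different term of \(\delta_{N(u)}\), and its total coefficient is at most \(Z_{A_J}\le M\). Thus \(\|\nu-\tilde\nu\|_1\le M\delta_{N(u)}\). This gives (i), because \(|S|\le Y_u\le\Delta\) on each cell.

Each heavy \(J\) lies in \(\cJ\) and has \(m_J\ge\nu(J)M/(1+\lambda)\), so (ii) follows from (i).

For (iii), the roots have total probability \(\Pr(Y_u=0)\). Every other top is \(J+v\) for a unique heavy \(J\) and \(v\in B_u(J)\). Its probability exceeds \(\lambda\nu(J)\) by at most the corresponding term of \(\delta_{N(u)}\).
\end{proof}

\subsection{Elementary estimates}

We use three standard facts about a set \(A\) of \(k\) vertices.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
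\item For \(0<\theta\le1\), we have \(\log Z_A\le\theta\lambda k+E_A\log(1/\theta)\).
\item If \(G[A]\) has average degree \(d\), then \(E_A\ge k\lambda e^{-(d+1)\lambda}\).
\item Let \(j\le R\le k\). If a fraction at least \(\zeta\) of the \(R\)-subsets of \(A\) contain an independent \(j\)-set, then \(A\) contains at least \(\zeta(k/R)^j\) independent \(j\)-sets.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), Jensen's inequality gives \(Z_A(\theta\lambda)/Z_A(\lambda)\ge\theta^{E_A}\), while \(Z_A(\theta\lambda)\le e^{\theta\lambda k}\). For (ii), a vertex of degree \(d_v\) is occupied with probability at least \(p(1-p)^{d_v}\ge\lambda e^{-(d_v+1)\lambda}\); now use convexity. For (iii), double counting gives at least \(\zeta\binom kj/\binom Rj\ge\zeta(k/R)^j\) sets.
\end{proof}

We apply (iii) with the Erd\H{o}s--Szekeres bound: every \(K_r\)-free graph on \(j^r\) vertices has an independent \(j\)-set.

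\section{Transfer without a certificate}\label{sec:transfer}

\begin{pro}\end{pro}
\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let \(\nu\) be the law of \(I_\tau\), and take \(M=2\Gamma\Delta(1+\lambda)^2/\epsilon\). Taking \(A=\emptyset\) in~\eqref{eq:lo} shows that \(\beta\ge1\), so \(1+\gamma\Delta\le\Gamma\).

Fix \(u\). For \(J\in\cJ\), apply~\eqref{eq:lo} to \(A_J\) and multiply by \(m_J\) to get
\[
\beta p\,\nu(J)+\gamma m_JE_{A_J}\ge m_J .
\]
Summing over \(J\) and using Lemma~\ref{lem:cells}(i),
\[
\beta p\sum_{J\in\cJ}\nu(J)+\gamma\E Y_u\ge1-\Gamma M\delta_{N(u)} .
\]
By Lemma~\ref{lem:cells}(ii) and (iii), the bound \(|B_u(J)|\le\Delta\), and~\eqref{eq:balance},
\[
p\sum_{J\in\cJ}\nu(J)\le\Pr(u\in I)+\delta_u+\Delta(1+\lambda)^2\left(\frac1M+\delta_{N(u)}\right).
\]
Since \(\beta\Delta(1+\lambda)^2\le\epsilon M/2\), we conclude that
\[
\beta\Pr(u\in I)+\gamma\E Y_u\ge1-\frac\epsilon2-\Gamma\delta_u-2\Gamma M\delta_{N(u)} .
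\]
Averaging over \(u\) gives \(\Gamma\,\E|I|/n\ge1-\epsilon/2-3\Gamma M\Delta\bar\delta\). By Lemma~\ref{lem:defect} and the choice of \(T\),
\[
\bar\delta\le\frac{\epsilon^2}{12(1+\lambda)^2\Gamma^2\Delta^2}=\frac\epsilon{6\Gamma M\Delta}.\qedhere
\]
\end{proof}

\section{Graphs with no \texorpdfstring{\(K_{t,t,t}\)}{Kttt}}\label{sec:ttt}

A neighborhood in a \(K_{t,t,t}\)-free graph may be dense. We show, however, that \(A_J\) is \(K_{t,t}\)-free for almost all cells, where cells are weighted by \(m_J\). The point is that \(A_J\subseteq U(J)\), and \(U(J)\) usually spans few copies of \(K_{t,t}\), each of which lies in fewer than \(t\) neighborhoods.

Throughout this section \(\lambda=L^{-3t}\). We may assume \(Ct^2\log L\le L\), since otherwise Theorem~\ref{thm:ttt} is trivial. In particular \(t\le L\). All implicit constants are absolute.

\begin{lemma}\label{lem:ktt}
If \(G[A]\) is \(K_{t,t}\)-free and \(Z_A\le\Delta\), then \(E_A\ge(1-6/L)\log Z_A\).
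\end{lemma}

\begin{proof}
Let \(A'\subseteq A\) have \(k\) vertices, where \(1\le k\le3L/\lambda\), and average degree \(d\). The K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54} gives \(d+1\le2tk^{1-1/t}\), so
\[
\lambda(d+1)\le6tL\lambda^{1/t}\le6/L .
\]
By Lemma~\ref{lem:basic}(ii), \(E_{A'}(x)\ge(1-6/L)kx\) for \(0<x\le\lambda\). Integrating \(E_{A'}(x)/x\) gives \(\log Z_{A'}\ge(1-6/L)k\lambda\). For \(k=\lceil2L/\lambda\rceil\) this would exceed \(L\), so \(|A|\le3L/\lambda\). We can therefore take \(A'=A\), and \(\log Z_A\le|A|\lambda\) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ttt}]
Let \(\nu\) be the law of \(I_\tau\), so \(\bar\delta\le\Delta^{-3}\) by Lemma~\ref{lem:defect}. Write \(\omega=\E|I|/n\). We may assume \(\omega\le L/\Delta\). Set
\[
j=\lceil3L\rceil,\qquad R=j^{3t},\qquad D=eR/\lambda,\qquad Q=2D^{2t},
\]
and note that \(\log Q=O(t^2\log L)\).

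\emph{Step 1: the sets \(B_u(I)\) are rarely large.}
The graph \(G\) is \(K_{3t}\)-free. By Lemma~\ref{lem:basic}(iii), every set \(A\) with \(|A|\ge D\) has \(Z_A>(\lambda|A|/R)^j\ge\Delta^3\). Lemma~\ref{lem:cells}(ii) with threshold \(\Delta^3\) therefore gives
\begin{equation}\label{eq:large}
\frac1n\sum_u\Pr(|B_u(I)|\ge D)\le2(\Delta^{-3}+\Delta\bar\delta)\le4\Delta^{-2}.
\end{equation}

\emph{Step 2: few neighborhoods contain a copy of \(K_{t,t}\) from \(U(I)\).}
Call \(u\) \emph{bad for} \(I\) if \(U(I)\cap N(u)\) contains a copy of \(K_{t,t}\). For \(x\in U(I)\) we have \(B_x(I)=U(I)\cap N(x)\). Let \(U_1\) be the set of \(x\in U(I)\) with \(|B_x(I)|\ge D\).

At most \(\Delta|U_1|\) vertices have a neighbor in \(U_1\). The set \(U(I)\setminus U_1\) induces a graph of maximum degree less than \(D\), so it spans at most \(|U(I)|D^{2t-1}\) copies of \(K_{t,t}\). Each copy has fewer than \(t\) common neighbors in \(G\). Hence at most \(\Delta|U_1|+tD^{2t-1}|U(I)|\) vertices are bad. Using~\eqref{eq:balance}, \eqref{eq:large} and \(t(L+1)/\lambda\le D\), we get
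\begin{equation}\label{eq:bad}
\frac1n\sum_u\Pr(u\text{ is bad for }I)\le\frac4\Delta+\frac{tD^{2t-1}(\omega+\bar\delta)}\lambda\le\frac Q\Delta .
\end{equation}

\emph{Step 3: most cells have a large partition function and no \(K_{t,t}\).}
For each \(u\), form the cells with threshold \(M=\Delta/(QL)\), and put \(M_0=M/(DL)\). Then \(\log M_0=L-O(t^2\log L)\), which is positive if \(C\) is large enough. Lemma~\ref{lem:cells}(iii) gives
\[
\sum_{J\in\cJ}\nu(J)\le\Pr(Y_u=0)+\delta_{N(u)}+D\,\Pr(I\text{ is heavy})+\Delta\,\Pr(|B_u(I)|\ge D).
\]
By~\eqref{eq:balance}, the average over \(u\) of the first term is at most \((\omega+\bar\delta)/p\le D/\Delta\). By Lemma~\ref{lem:cells}(ii) and~\eqref{eq:large}, the average of the whole right side is then \(O(D/M)\).

A cell with \(Z_{A_J}<M_0\) has \(m_J\le M_0\nu(J)\). On average over \(u\), these cells have total weight \(O(M_0D/M)=O(1/L)\).

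If \(A_J\) contains \(K_{t,t}\), then \(u\) is bad for \(J\), and \(m_J\le M\nu(J)\). By~\eqref{eq:bad}, these cells have average total weight at most \(MQ/\Delta=1/L\).

By Lemma~\ref{lem:cells}(i), the remaining cells have average total weight at least \(1-O(1/L)\). Each of them has \(E_{A_J}\ge(1-6/L)\log M_0\) by Lemma~\ref{lem:ktt}. The second part of Lemma~\ref{lem:cells}(i) now gives
\[
\Delta\omega\ge\frac1n\sum_u\E Y_u\ge(1-O(1/L))\log M_0-\Delta^2M\bar\delta\ge L-O(t^2\log L).\qedhere
\]
\end{proof}

\section{Forbidden subgraphs of chromatic number at least four}\label{sec:four}

Fix \(F\) with \(\chi(F)=r\ge4\) and \(g=|V(F)|\). Throughout, \(\Delta\) is large in terms of \(F\).

\subsection{The guarantee}

We use a theorem of Erd\H{o}s~\cite{Erd64}: for large \(k\), every \(r\)-uniform hypergraph with \(k\) vertices and at least \(k^{r-1/g^{r-1}}\) edges contains a complete \(r\)-partite hypergraph with parts of size \(g\). Applied to the \(r\)-cliques, it shows that an \(F\)-free graph on \(k\) vertices has fewer than \(k^{r-1/g^{r-1}}\) copies of \(K_r\).

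\begin{proof}[Proof of Theorem~\ref{thm:four}(a)]
We verify~\eqref{eq:lo} with \(\beta=\Delta^{1/4}/p\) and \(\gamma=5r\log L/L\). Then \(\Gamma=(5+o(1))r\Delta\log L/L\), and Theorem~\ref{thm:transfer} with \(\epsilon=1/10\) gives the result.

Let \(|A|=k\). If \(Z_A\le\Delta^{1/4}\), the first term of~\eqref{eq:lo} suffices. Otherwise \(\lambda k\ge\log Z_A>L/4\), and Lemma~\ref{lem:basic}(i) with \(\theta=1/(\lambda k)\) gives
\begin{equation}\label{eq:ratio}
E_A\ge\frac{\log Z_A-1}{\log(\lambda k)}.
\end{equation}
Put \(j=\lceil L\rceil\), \(R=j^r\) and \(y=\lambda k/R\). If \(y\le e\), then~\eqref{eq:ratio} gives \(E_A\ge(L/4-1)/(1+\log R)\ge1/\gamma\).

If \(y>e\), then \(k\ge\sqrt\Delta\). A random \(R\)-subset of \(A\) contains \(K_r\) with probability at most \(R^rk^{-1/g^{r-1}}\le1/2\). By Lemma~\ref{lem:basic}(iii), \(Z_A\ge y^j/2\). Now~\eqref{eq:ratio} gives
\[
E_A\ge\frac{j\log y-2}{\log y+\log R}\ge\frac{j-2}{1+\log R}\ge\frac1\gamma .\qedhere
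\]
\end{proof}

\subsection{A gadget with many small independent sets}

Set \(\theta=1-1/(2g)\) if \(r=4\), and \(\theta=3/(r-1)\) if \(r\ge5\).

\begin{lemma}\label{lem:gadget}
For all sufficiently large \(h\) there is a graph \(H\) on \(h\) vertices such that
\begin{enumerate}[label=\upshape(\roman*)]
\item every subgraph on at most \(g\) vertices is \((r-2)\)-colorable;
\item the maximum degree is at most \(2h^{1-\theta}\), and \(\alpha(H)\le a\coloneqq4h^\theta\log h\);
\item there are at least \(\exp\bigl(\frac1{10}(1-\theta)^2h^\theta\log^2h\bigr)\) independent sets of size at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from the random graph \(G(h,q)\) with \(q=h^{-\theta}\). With high probability its maximum degree is at most \(2hq\) and its independence number is at most \(3h^\theta\log h\).

A graph that is not \((r-2)\)-colorable has a subgraph of minimum degree at least \(r-2\). The expected number of such subgraphs on \(m\le g\) vertices is \(O_F((hq^{(r-2)/2})^m)\). This is \(O_F(h^{1/2})\) for \(r=4\), and \(o(1)\) for \(r\ge5\). So with high probability we can destroy them all by deleting at most \(h^\theta\) edges. Each deletion raises the independence number by at most one, which gives (i) and (ii).

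For (iii), let \(R=\lceil h^{(1+\theta)/2}\rceil\) and \(j=\lceil\frac14(1-\theta)h^\theta\log h\rceil\), so that \(j\sim\log(Rq)/(2q)\). With high probability \(G(R,q)\) has an independent \(j\)-set; indeed its independence number is \((2+o(1))\log(Rq)/q\) \cite[Ch.~7]{JLR00}. By Markov's inequality, with high probability at least half of the \(R\)-subsets of \(G(h,q)\) contain an independent \(j\)-set. Lemma~\ref{lem:basic}(iii) gives at least \(\frac12(h/R)^j\) independent \(j\)-sets. This proves (iii), since deleting edges preserves independent sets.
\end{proof}

Let \(H^*\) be the blow-up of \(H\) in which each vertex becomes an independent class of size \(k\), where \((k-1)\lambda\le1\). It still satisfies (i). Its partition function is \(Z\coloneqq Z_H((1+\lambda)^k-1)\). We have
\[
\frac{(1+2\lambda)^k-1}{(1+\lambda)^k-1}\le2\left(\frac{1+2\lambda}{1+\lambda}\right)^{k-1}\le2e,
\]
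and an independent set meets at most \(a\) classes. Therefore
\begin{equation}\label{eq:moment}
\sum_{\emptyset\ne I\in\cI(H^*)}2^{|I|}\lambda^{|I|}\le(2e)^a(Z-1).
\end{equation}

\subsection{An exponential bottleneck}

\begin{proof}[Proof of Theorem~\ref{thm:four}(b)]
Suppose first that \(\lambda\ge4L^{1/\theta}/\Delta\). Let \(h\) be least such that \(\frac1{10}(1-\theta)^2h^\theta\log^2h\ge3L\). Then \(h\le L^{1/\theta}\) and
\begin{equation}\label{eq:a}
a=(120+o(1))\frac\theta{(1-\theta)^2}\cdot\frac L{\log L}.
\end{equation}
Take \(k=\lceil1/\lambda\rceil\), so that \(hk\le\Delta/2\). Since \((1+\lambda)^k-1\ge\max\{1,\lambda\}\), Lemma~\ref{lem:gadget}(iii) gives
\begin{equation}\label{eq:Z}
Z-1\ge\Delta^3(1+\lambda)^2/4 .
\end{equation}

\emph{The graph.}
Let \(d=\lfloor\Delta/2\rfloor\), let \(m\) be large and even, and put \(s_0=\lfloor m/(100d^2)\rfloor\). There is a \(d\)-regular multigraph \(X\) on \(m\) vertices in which every set of \(s\le s_0\) vertices spans at most \(2s\) edges. Indeed, the union of \(d\) random perfect matchings between two sets of size \(m/2\) fails this with probability at most
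\[
\sum_{s=1}^{s_0}\binom ms\binom{ds}{2s}\left(\frac{2s}m\right)^{2s}\le\sum_{s=1}^{s_0}\left(\frac{e^3d^2s}m\right)^s<1 .
\]
To form \(G\), take a copy \(H_x^*\) of \(H^*\) for each vertex \(x\) of \(X\). For each edge \(xy\) of \(X\), add a \emph{connector} vertex joined to all of \(H_x^*\cup H_y^*\). Then \(G\) has maximum degree at most \(\Delta\), and \(md/2\le n\le m\Delta\). The connectors form an independent set, so every subgraph on at most \(g\) vertices is \((r-1)\)-colorable. Hence \(G\) is \(F\)-free.

\emph{The bottleneck.}
Let \(S(I)\) be the set of \(x\) for which \(I\) misses \(H_x^*\). A connector can belong to \(I\) only if both ends of its edge lie in \(S(I)\). Let \(\Omega_0\) be the event \(S(I)=\emptyset\), which has total weight \((Z-1)^m\). For a fixed set \(S\) of size \(s\le s_0\), inequality~\eqref{eq:Z} gives
\[
\frac{\pi(S(I)=S)}{\pi(\Omega_0)}\le\left(\frac{(1+\lambda)^2}{Z-1}\right)^s\le\left(\frac4{\Delta^3}\right)^s .
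\]
Let \(\mathcal B_1\) be the event \(|S(I)|=s_0\). Let \(\mathcal B_2\) be the event that \(|S(I)|\le s_0\) and \(I\) has more than \(4am\) vertices in the copies of \(H^*\). Given \(S(I)\), the nonempty copies are independent. So~\eqref{eq:moment} and Markov's inequality apply to \(\mathcal B_2\), and we obtain
\[
\frac{\pi(\mathcal B_1)}{\pi(\Omega_0)}\le\left(\frac{4em}{s_0\Delta^3}\right)^{s_0}\le e^{-s_0},\qquad
\frac{\pi(\mathcal B_2)}{\pi(\Omega_0)}\le2^m\left(\frac{2e}{16}\right)^{am}\le e^{-s_0}.
\]

Start the dynamics from \(\pi(\cdot\mid\Omega_0)\). As \(\pi\) is stationary, the law at every time is pointwise at most \(\pi/\pi(\Omega_0)\). The probability of visiting \(\mathcal B_1\cup\mathcal B_2\) within \(e^{s_0/3}\) steps is thus at most \(e^{-s_0/3}\). By averaging, the same holds from some fixed state in \(\Omega_0\). One step changes \(|S(I)|\) by at most one. Before the first such visit we therefore have \(|S(I)|<s_0\), and
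\[
|I|\le4am+2s_0\le5am\le21an/\Delta .
\]
Since \(s_0/3\ge n/\Delta^4\), the claim follows from~\eqref{eq:a}. For \(r\ge5\) we have \(\theta/(1-\theta)^2\le48/(r-1)\), which gives the stated form of \(C_F\).

\emph{Small fugacity.}
Now suppose \(\lambda<4L^{1/\theta}/\Delta\). Choose \(h\) least with \(h^{1-\theta}\ge2L^{1/\theta}\), and put \(k=\lfloor\Delta/(2h^{1-\theta})\rfloor\), so that \(k\lambda\le1\). Let \(G\) consist of \(m\) disjoint copies of \(H^*\). It is \(F\)-free and has maximum degree at most \(\Delta\). By~\eqref{eq:moment}, \(\pi(|I|>4am)\le e^{-am}\). Moreover \(n=mhk\ge mh^\theta\Delta/3\), so
\[
4am\le48n\log h/\Delta=O_F(n\log L/\Delta).
\]
Since \(am\ge3n/\Delta^4\), starting from \(\pi\) and applying the same union bound and averaging completes the proof.
\end{proof}

\begin{remark}\label{rem:beyond}
Take \(F=K_4\), so that \(H^*\) is triangle-free, and let \(\lambda\ge\Delta^{-1/2}\). Joining one new vertex to all of \(H^*\) gives a \(K_{2,2,2}\)-free graph. The neighborhood of that vertex has \(Z_A\ge\Delta^3/4\) by~\eqref{eq:Z}, and \(E_A\le3a\) by~\eqref{eq:moment}. So~\eqref{eq:lo} forces \(\Gamma=\Omega(\Delta\log L/L)\). Theorem~\ref{thm:ttt} therefore cannot be deduced from local occupancy at its fugacity.
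\end{remark}

\appendix

\section{Dependence on the clique size}\label{app:clique}

\subsection{Random multipartite blocks}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Let \(D=\lceil2\log(e\Delta)/\log s\rceil\) and \(k=\lfloor\Delta/(Ds)\rfloor\), so \(k\to\infty\) uniformly in \(s\). Let \(n\) be a large multiple of \(sk\). Independently \(D\) times, partition the vertices uniformly at random into blocks of size \(sk\), and split each block uniformly at random into \(s\) parts of size \(k\). Join two vertices if they lie in different parts of a common block. The maximum degree is at most \(Dsk\le\Delta\).

Fix a set \(S\) of size \(a=2n/(sk)\), and condition on the blocks. If a block contains \(j\ge1\) vertices of \(S\), they fall in one part with probability at most \(s^{1-j}\). Each partition has only \(a/2\) blocks, so the numbers \(j-1\) sum to at least \(a/2\) over the blocks that meet \(S\). The expected number of independent \(a\)-sets is therefore at most
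\[
\binom nas^{-Da/2}\le\left(\frac{esk}2\right)^a(e\Delta)^{-a}\le2^{-a}.
\]

Consider the incidence graph of vertices and blocks. A cycle of length \(2i\) is specified by \(i\) vertices and \(i\) choices of partition, and it occurs with probability \(O(n^{-i})\) as \(n\to\infty\). So the expected number of cycles of length at most \(2g\) is bounded. We can thus choose an outcome with no independent \(a\)-set, and destroy all these cycles by deleting \(o(n)\) vertices.

Any \(g\) remaining vertices form a forest with their blocks. We can \(s\)-color them one block at a time, in an order such that each new block contains at most one vertex colored earlier. Finally, \(a=(2+o(1))Dn/\Delta\).

For the last assertion, take \(s=\chi(F)-1\) and \(g=|V(F)|\). The graph is \(F\)-free, and \(\chi(G)\ge n/\alpha(G)\ge(\frac14\log s-o(1))\Delta/\log\Delta\).
\end{proof}

\subsection{Softening the edges that lie in triangles}

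We now prove Theorem~\ref{thm:logr} by comparing the partition function with an entropy potential. The vertex-selection argument used in~\cite{OAI26a} loses a term for each triangle. To offset this loss, we weaken the hard constraint on edges inside neighborhoods, and add a slight repulsion between nonadjacent vertices of the same neighborhood. Clique-freeness ensures that this change cannot increase the partition function.

All sums below run over ordered tuples, and a \emph{non-edge} may be a pair \((v,v)\). For \(x\in[0,1]^V\) and a symmetric matrix \(f\in[0,1]^{V\times V}\), define
\[
\Xi(x,f)=\sum_{k\ge0}\frac1{k!}\sum_{v_1,\dots,v_k\in V}\ \prod_ix_{v_i}\prod_{i<j}f_{v_iv_j}.
\]
Let \(f^0\) equal \(0\) on edges and \(1\) on non-edges, and let \(x^0\equiv\log2\). Then \(\Xi(x^0,f^0)=Z_V(1)\). Writing \(xf_v\) for the vector \((x_uf_{vu})_u\), we also have
\begin{equation}\label{eq:dx}
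\partial\Xi(x,f)/\partial x_v=\Xi(xf_v,f).
\end{equation}

\begin{lemma}\label{lem:soften}
Let \(G\) be \(K_r\)-free. Let \(c\) be a nonnegative linear combination of matrices \(\mathbf1_S\mathbf1_S^{\mathsf T}\) with \(S\subseteq V\). Define \(g_{uv}=c_{uv}\) on edges and \(g_{uv}=-rc_{uv}\) on non-edges. Then the derivative of \(\Xi(x,f)\) with respect to \(f\) in the direction \(g\) is nonpositive.
\end{lemma}

\begin{proof}
Differentiating term by term gives
\[
\frac12\sum_{k\ge0}\frac1{k!}\sum_{v_1,\dots,v_k}\ \prod_ix_{v_i}\prod_{i<j}f_{v_iv_j}\sum_{u,u'}g_{uu'}b_ub_{u'},
\qquad b_u=x_u\prod_if_{uv_i}\ge0 .
\]
By the Motzkin--Straus theorem~\cite{MS65}, for every \(b\ge0\) and every \(S\), the edges inside \(S\) carry at most a fraction \(1-1/(r-1)\) of \(\sum_{u,u'\in S}b_ub_{u'}\). Hence the innermost sum is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logr}]
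Set
\[
\ell=3\log d,\qquad\epsilon=(r\ell)^{-4},\qquad\kappa=\log(1+1/\epsilon),\qquad\eta=\frac1{48\ell^2},\qquad\xi=7\kappa\ell^2e^{-\ell}.
\]
For large \(d\), uniformly in \(3\le r\le d\), we have \(\epsilon\kappa r\ell\le\eta\) and \(1\le\kappa\le6\log(r\log d)\). Given \(f\), define entrywise
\[
\phi=\log\frac{1+\epsilon}{f+\epsilon}\in[0,\kappa],\qquad\psi=4\phi,\qquad q=fe^\phi,\qquad h=1-q=\frac{\epsilon(1-f)}{f+\epsilon}\in[0,1].
\]
Since \(h=\epsilon(e^\phi-1)\) is convex in \(\phi\) and equals \(1\) at \(\phi=\kappa\), we have \(h\le\phi/\kappa\le\phi\). The potential is
\[
\Phi(w;x,f)=\sum_vw_v\left(1+\log\frac{x_v}{w_v}\right)-\frac12\sum_{u,v}\psi_{uv}w_uw_v,\qquad
\Phi^*(x,f)=\max_w\Phi(w;x,f).
\]
Here \(w\ge0\) vanishes wherever \(x\) does, and terms with \(w_v=0\) are zero. A maximizer \(w\) satisfies
\begin{equation}\label{eq:stationary}
w_v=x_ve^{-\Lambda_v},\qquad\text{where }\Lambda_v=\sum_u\psi_{uv}w_u .
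\end{equation}
Writing \(w_v=x_vy_v\) with \(y_v\in[0,1]\) shows that \(\Phi^*\) is continuous. Also \(\Phi^*(x,f)\le\sum_vx_v\).

Let \(\mathcal S\) be the compact set of triples \((s,x,f)\) such that \(0\le s\le\ell\), all \(x_v\) lie in \([0,e^{-s}]\), and the symmetric matrix \(f\) lies in \([0,\eta s]\) on edges and in \([1-\eta s,1]\) on non-edges. Choose \((s,x,f)\in\mathcal S\) maximizing
\[
\Theta(s,x,f)=\Phi^*(x,f)-\log\Xi(x,f)+\xi ns .
\]
We claim that \(s=\ell\). Suppose not, and fix a maximizer \(w\) of \(\Phi(\,\cdot\,;x,f)\). Put \(\rho=\eta\ell=1/(48\ell)\) and \(\Sigma=\sum_vw_v\Lambda_v\). On non-edges \(\phi\le2\rho\). On edges \(\psi\ge1\), so \(w(N(v))\le\Lambda_v\).

\emph{Step 1: selecting a vertex.}
Fix \(v\). Expanding \(\Phi\) and using~\eqref{eq:stationary} gives
\[
R_v\coloneqq\Phi(w;x,f)-\Phi(wq_v;xf_v,f)
=\sum_uw_u(h_{vu}+q_{vu}\phi_{vu})+\frac12\sum_{u,u'}h_{vu}h_{vu'}\psi_{uu'}w_uw_{u'} .
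\]
The first sum is at most \(\Lambda_v/2\). Since \((s,xf_v,f)\in\mathcal S\), maximality of \(\Theta\) gives \(\Xi(xf_v,f)\ge e^{-R_v}\Xi(x,f)\). With~\eqref{eq:dx} and~\eqref{eq:stationary}, this yields
\[
x_v\frac{\partial\log\Xi}{\partial x_v}\ge w_ve^{\Lambda_v-R_v}\ge w_v(1+\Lambda_v-R_v).
\]
Summing over \(v\),
\begin{equation}\label{eq:select}
\sum_vx_v\frac{\partial\log\Xi}{\partial x_v}-\sum_vw_v\ge\frac\Sigma2-\frac W2,\qquad
W=\sum_{v,u,u'}w_vw_uw_{u'}h_{vu}h_{vu'}\psi_{uu'} .
\end{equation}

\emph{Step 2: bounding \(W\).}
Let \(X=\{v:\Lambda_v>\ell\}\), and define
\[
c=\sum_{z\notin X}w_z\mathbf1_{N(z)\setminus X}\mathbf1_{N(z)\setminus X}^{\mathsf T},\qquad
W_0=\sum_{(v,u)\text{ an edge}}w_vw_uh_{vu}c_{vu}.
\]
The entries of \(c\) are at most \(\ell\), and
\begin{equation}\label{eq:cmass}
\sum_{u,v}w_uw_vc_{uv}\le\sum_{z\notin X}w_z\Lambda_z^2\le\ell\Sigma .
\end{equation}
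We split the triples in \(W\) into three groups, using \(h\le\min\{1,\psi\}\) and \(\psi\le4\kappa\).
\begin{itemize}
\item Triples meeting \(X\) contribute at most \(12\kappa\sum_{z\in X}w_z\Lambda_z^2\). By~\eqref{eq:stationary}, this is at most \(12\kappa n\ell^2e^{-\ell}\).
\item Triples avoiding \(X\) in which \(vu\), \(vu'\) or \(uu'\) is a non-edge contribute at most \(2\rho\ell\Sigma\), \(2\rho\ell\Sigma\) and \(8\rho\ell\Sigma\) respectively. The total is \(\Sigma/4\).
\item Triangles avoiding \(X\) contribute at most \(4\kappa W_0\).
\end{itemize}
Therefore
\begin{equation}\label{eq:W}
W\le12\kappa n\ell^2e^{-\ell}+\Sigma/4+4\kappa W_0 .
\end{equation}

\emph{Step 3: softening.}
Let \(g\) be the matrix of Lemma~\ref{lem:soften} for this \(c\). Since \(\epsilon\kappa r\ell\le\eta\), the path
\[
\sigma\mapsto(s+\sigma,\ e^{-\sigma}x,\ f+\sigma\epsilon\kappa g)
\]
stays in \(\mathcal S\) for small \(\sigma\ge0\). Along it we bound \(\Phi^*\) from below by keeping \(w\) fixed. By Lemma~\ref{lem:soften}, the change in \(f\) makes a nonnegative contribution to the derivative of \(-\log\Xi\). Its contribution to the derivative of \(\Phi\) is
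\[
2\epsilon\kappa\sum_{u,v}\frac{w_uw_vg_{uv}}{f_{uv}+\epsilon}\ge2\kappa W_0-4\epsilon\kappa r\ell\Sigma\ge2\kappa W_0-\frac\Sigma4 .
\]
Here we used \(\epsilon/(f+\epsilon)\ge h\) on edges, and \(f\ge1/2\) together with~\eqref{eq:cmass} on non-edges. The change in \(x\) contributes the left side of the inequality in~\eqref{eq:select}. By~\eqref{eq:W}, the lower right derivative of \(\Theta\) at \(\sigma=0\) is at least
\[
\xi n+\frac\Sigma2-\left(6\kappa n\ell^2e^{-\ell}+\frac\Sigma8+2\kappa W_0\right)+2\kappa W_0-\frac\Sigma4>0 .
\]
This contradicts maximality, so \(s=\ell\).

\emph{Step 4: conclusion.}
Since \(s=\ell\) and \(\Xi\ge1\), the maximum of \(\Theta\) is at most \(ne^{-\ell}+\xi n\ell\le nd^{-2}\). Evaluating \(\Theta\) at \((0,x^0,f^0)\) gives
\[
\log Z_V(1)\ge\Phi^*(x^0,f^0)-nd^{-2}.
\]
For \(f^0\), the matrix \(\psi\) equals \(4\kappa\) on edges and \(0\) on non-edges. The constant weight \(w=\log d/(8\kappa d)\) therefore gives
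\[
\Phi^*(x^0,f^0)\ge nw\left(\log\frac1w-2\kappa dw\right)\ge\frac{n\log^2d}{16\kappa d}.
\]
Lemma~\ref{lem:basic}(i) with \(\theta=d^{-2}\) gives \(\log Z_V(1)\le nd^{-2}+2E_V(1)\log d\). Hence \(E_V(1)\ge n\log d/(33\kappa d)\), and the theorem follows from \(\kappa\le6\log(r\log d)\).
\end{proof}

\section{AI methodology}

The results and the text of this paper were produced by an AI system. No proof relies on computer calculation, and the proofs have not been formally verified.

\begin{thebibliography}{99}

\bibitem{Alo96} N.~Alon, Independence numbers of locally sparse graphs and a Ramsey type problem, \emph{Random Structures Algorithms} 9 (1996), 271--278.

\bibitem{AKS99} N.~Alon, M.~Krivelevich and B.~Sudakov, Coloring graphs with sparse neighborhoods, \emph{J. Combin. Theory Ser. B} 77 (1999), 73--82.

\bibitem{ABD25} J.~Anderson, A.~Bernshteyn and A.~Dhawan, Coloring graphs with forbidden almost bipartite subgraphs, arXiv:2203.07222.

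\bibitem{BGG15} N.~Bansal, A.~Gupta and G.~Guruganesh, On the Lov\'asz theta function for independent sets in sparse graphs, arXiv:1504.04767.

\bibitem{BGT13} M.~Bayati, D.~Gamarnik and P.~Tetali, Combinatorial approach to the interpolation method and scaling limits in sparse random graphs, \emph{Ann. Probab.} 41 (2013), 4080--4115.

\bibitem{CMRW23} Z.~Chen, D.~Mikulincer, D.~Reichman and A.~S.~Wein, Time lower bounds for the Metropolis process and simulated annealing, arXiv:2312.13554.

\bibitem{Dav26} E.~Davies, Random independent sets and local sparsity, arXiv:2609.04654.

\bibitem{DDMNS26} E.~Davies, A.~Dhawan, A.~Methuku, H.~Nguyen and J.~Seo, Fractional colorings of \(K_r\)-free graphs with local demands, arXiv:2611.04297.

\bibitem{DJPR18} E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts, On the average size of independent sets in triangle-free graphs, \emph{Proc. Amer. Math. Soc.} 146 (2018), 111--124.

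\bibitem{DKPS20} E.~Davies, R.~J.~Kang, F.~Pirot and J.-S.~Sereni, Graph structure via local occupancy, arXiv:2003.14361.

\bibitem{DT26} E.~Davies and B.~Tan, Large independent sets via neighborhood block dynamics, Glauber dynamics, and local occupancy, arXiv:2611.02483.

\bibitem{DTY26} Z.~Deng, Q.~Tang and C.~Yang, Colouring graphs with a forbidden three-colourable subgraph, arXiv:2612.13245.

\bibitem{DJM25} A.~Dhawan, O.~Janzer and A.~Methuku, Independent sets and colorings of \(K_{t,t,t}\)-free graphs, arXiv:2511.17191.

\bibitem{Erd64} P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{JLR00} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KST54} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{LMR24} K.~Liu, S.~Mohanty, P.~Raghavendra, A.~Rajaraman and D.~X.~Wu, Locally stationary distributions: a framework for analyzing slow-mixing Markov chains, arXiv:2405.20849.

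\bibitem{MS65} T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{OAI26a} OpenAI, A logarithmic independence bound for clique-free graphs, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{OAI26b} OpenAI, Correspondence coloring graphs with a forbidden clique, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{She95} J.~B.~Shearer, On the independence number of sparse graphs, \emph{Random Structures Algorithms} 7 (1995), 269--271.

\end{thebibliography}

\end{document}
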